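# Rigid bodies in Newtonian and generalized Newtonian fluids with slip: global strong solutions for critical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rigid bodies moving in an incompressible fluid in a bounded three-dimensional container, with slip or no-slip conditions. For a Newtonian fluid we prove global existence and exponential decay for data that are small in $B^{-1+3/q}_{q,\infty}$, $3<q<\infty$. The kinetic energy may be arbitrarily large or infinite, and maximal $L^p$–$L^r$ regularity persists without smallness in the corresponding trace norm. For shear-dependent viscosities and nonlinear slip laws, including the Thompson–Troian law, we prove global existence and exponential decay for data that are small in $B^{1+3/q}_{q,1}$, $5<q<\infty$.

## 1. Introduction

### Known results

Takahashi [21] constructed global strong solutions for one body in a bounded container, with a Newtonian fluid and small $H^1$ data. The best global results I know in a bounded container are due to Maity and Tucsnak [18] for no slip, and to Al Baba, Ghosh, Muha and Nečasová [1, Theorem 2.1] for Navier slip. They give an exponentially decaying solution in $W^{1,p}(L^r)\cap L^p(W^{2,r})$ if the data are small in

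$$B^{2-2/p}_{r,p},\qquad \frac1p+\frac3{2r}\le\frac32 .\tag{1.1}$$

These spaces embed in $L^2$, so the kinetic energy must be small.

For shear-dependent viscosities, strong solutions are known locally in time, for data in $W^{2-2/q,q}$ with $q>5$. This is due to Geissert, Götze and Hieber [10] for no slip, and to [1, Theorems 2.3 and 2.5] for Navier slip and a quadratic wall law. Global weak solutions are constructed in [8]. The authors of [1] describe two problems as out of reach: exponential stability in the non-Newtonian case, and the nonlinear slip law of Thompson and Troian [22].

Later work mainly concerns a fluid filling the whole space. With no slip, [7] treats a ball with small $L^3$ data, and [19] treats general shapes in maximal regularity classes. With Navier slip, Jin [16] and Hishida and Jin [14] prove linear decay estimates, and [14] treats the nonlinear Newtonian problem for a ball. Brandt and Roy [4] prove a bounded $H^\infty$-calculus for the no-slip operator and indicate how to use critical spaces for a ball. For a ball in the whole space, a translation fixes the domain and the problem is semilinear. In a container it is quasilinear.

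### What is new

1. **Newtonian fluids (Theorem 1(a)).** Smallness in (1.1) is replaced by smallness in the scaling-critical space $B^{-1+3/q}_{q,\infty}$. This space has negative smoothness. It contains $L^3$, $L^{3,\infty}$, and all the spaces (1.1) with $r\le q$.
2. **Large regular data (Theorem 1(b)).** The regularity and decay in [1, 18] hold for data of any size in $B^{2-2/p}_{r,p}$, provided the weak critical norm is small. The relation between $p$ and $r$ in (1.1) is not needed.
3. **Non-Newtonian fluids and nonlinear slip (Theorem 2).** We prove global existence and exponential stability, including for the Thompson–Troian law. This answers both questions of [1] for small data. The data space $B^{1+3/q}_{q,1}$ is critical for the scaling $u\mapsto\lambda^{-1}u(\lambda^2t,\lambda x)$ of the quasilinear viscous equation. It is strictly larger than the space $W^{2-2/q,q}$ of the earlier local theory.

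Both theorems allow several bodies, and every decay rate below the first eigenvalue of the linearization. To my knowledge they are also new for no-slip conditions. As in [1, 18], uniqueness is asserted among small solutions. The paper [1] allows somewhat rougher friction coefficients than we do.

For the Navier–Stokes equations without bodies, the data class of Theorem 1 goes back to Kato [17] and to Cannone, Meyer and Planchon (see [5], and [2] for domains). Their iteration does not handle the second-order terms created by the moving boundary. We apply maximal regularity on dyadic time intervals, which is a variant of the time weights in [20]. Taking a supremum over the intervals gives Theorem 1, and summing gives Theorem 2.

## 2. Setting and results

### 2.1 The equations

Let $\Omega,S_1,\dots,S_N\subset\mathbb R^3$ be bounded $C^{2,1}$ domains. The closures $\overline{S_i}\subset\Omega$ are disjoint, and $F=\Omega\setminus\bigcup\overline{S_i}$ is connected, with outer normal $n$. Write $\partial F=\Gamma_0\sqcup\Gamma$. The no-slip part $\Gamma_0$ and the slip part $\Gamma$ are unions of components of $\partial F$, and either may be empty.

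Body $i$ has mass $m_i>0$, initial centre of mass $y_i$, and positive definite inertia tensor $\mathcal J_i$. It moves by $y\mapsto c_i(t)+Q_i(t)(y-y_i)$, starting from the identity. Its velocity in its own frame is

$$\xi_i=\ell_i+\omega_i\times(y-y_i),\qquad c_i'=Q_i\ell_i,\qquad Q_i'a=Q_i(\omega_i\times a).$$

Let $\mathcal R\simeq\mathbb R^{6N}$ be the space of tuples $\xi=(\xi_i)$ of rigid fields. On $\partial F$, the symbol $\xi$ means $\xi_i$ on $\partial S_i$ and $0$ on $\partial\Omega$.

The fluid occupies $F(t)$ and has velocity $u$ and pressure $\pi$. Near $\partial S_i$, let $(v,\hat\pi)$ be these fields in the frame of body $i$. Near $\partial\Omega$, let $(v,\hat\pi)=(u,\pi)$. With $D$ the symmetric gradient, the system is

$$\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi=\operatorname{div}\mathbb S(Du),\qquad \operatorname{div}u=0\quad\text{in }F(t),\\
&m_i(\ell_i'+\omega_i\times\ell_i)=-\int_{\partial S_i}(\mathbb S(Dv)-\hat\pi\,\mathrm{Id})n,\\
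&\mathcal J_i\omega_i'+\omega_i\times\mathcal J_i\omega_i=-\int_{\partial S_i}(y-y_i)\times(\mathbb S(Dv)-\hat\pi\,\mathrm{Id})n,\\
&v=\xi\ \text{ on }\Gamma_0,\qquad (v-\xi)\cdot n=0\ \text{ on }\Gamma,\\
&\mathcal Bz:=2\nu(Dv\,n)_{\tan}+\alpha(v-\xi)=b(y,W(z))\ \text{ on }\Gamma .
\end{aligned}\tag{2.1}$$

Here $z=(v,\xi)$ and $W(z)=(v,\xi,Dv)|_\Gamma$. We assume throughout:

- **(A1)** $3<q<\infty$, $\nu>0$, and $0\le\alpha\in W^{1-1/q,q}(\Gamma)$. If $\alpha$ is Lipschitz, every such $q$ is allowed.
- **(A2)** $\mathbb S$ is an isotropic map of symmetric matrices, of class $C^{1,1}$ near $0$, with $\mathbb S(0)=0$ and $\mathbb S'(0)=2\nu\,\mathrm{Id}$.
- **(A3)** $b$ is tangential, $b(y,0)=0$, $\partial_Wb(y,0)=0$, and $\partial_Wb$ is Lipschitz in $(y,W)$ for small $|W|$.

The *Newtonian case* is $\mathbb S(D)=2\nu D$ and $b=0$. Assumption (A2) covers $\mathbb S(D)=\mu(|D|^2)D$ with $\mu\in C^{1,1}$ and $\mu(0)=2\nu>0$, as in [1]. Assumption (A3) covers the following laws.

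- Navier slip, $(\mathbb S(Dv)n)_{\tan}+\alpha(v-\xi)=0$.
- The wall law of [1], $(\mathbb S(Dv)n)_{\tan}+\alpha_1(|v|v-|\xi|\xi)_{\tan}=0$, with $\alpha_1$ Lipschitz. Here $\alpha=0$.
- The Thompson–Troian law $v-\xi=-L_0(1-|\dot\gamma|/\dot\gamma_c)^{-1/2}\dot\gamma$, where $\dot\gamma=2(Dv\,n)_{\tan}$. Here $\alpha=\nu/L_0$ and $b=\nu[1-(1-|\dot\gamma|/\dot\gamma_c)^{-1/2}]\dot\gamma$, which is $C^{1,1}$ near $\dot\gamma=0$.

Let $H_r=L^r(F)^3\times\mathcal R$, with norm $\|\cdot\|_r$, and put $\|z\|_{j,r}=\|v\|_{W^{j,r}}+|\xi|$. For $\zeta=(\phi,\kappa)$ with $\kappa_i=\tilde\ell_i+\tilde\omega_i\times(y-y_i)$, set

$$\langle z,\zeta\rangle=\int_Fv\cdot\phi+\sum_i(m_i\ell_i\cdot\tilde\ell_i+\mathcal J_i\omega_i\cdot\tilde\omega_i).$$

We call $z$ *solenoidal* if $\int_Fv\cdot\nabla\psi=\int_{\partial F}\psi\,\xi\cdot n$ for all $\psi\in C^\infty(\overline F)$. Define

$$X_r=\{z\in H_r\text{ solenoidal}\},\qquad Y_r=\{z\in X_r:\ v\in W^{2,r},\ v=\xi\text{ on }\Gamma_0\}.$$

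Let $\lambda_1$ be the minimum of

$$2\nu\int_F|Dv|^2+\int_\Gamma\alpha|v-\xi|^2\tag{2.2}$$

over $z\in X_2$ with $v\in H^1$, $v=\xi$ on $\Gamma_0$, and $\langle z,z\rangle=1$. It is attained, by Korn's inequality and Rellich's theorem. Our last assumption is:

- **(A4)** $\lambda_1>0$.

If $\partial\Omega\subset\Gamma_0$, then (A4) holds unless some body is a solid of revolution with slip and $\alpha\equiv0$ on its whole boundary. Indeed, if (2.2) vanishes, then $v=0$, and each $\xi_i$ is tangent to $\partial S_i$ and vanishes on its intersection with $\Gamma_0\cup\{\alpha>0\}$. A nonzero rigid field vanishes at most on a line. If it is tangent to $\partial S_i$, it generates rotations preserving $S_i$.

Some such assumption is necessary, since a frictionless homogeneous ball can spin forever in a fluid at rest (see also [14]). The proof in [1] uses $\alpha\not\equiv0$.

### 2.2 Coordinates

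We use a version of the transformation in [15, 21]. Choose $\vartheta_i\in C_c^\infty(\Omega)$ with disjoint supports and $\vartheta_i=1$ near $\overline{S_i}$. The field

$$\Lambda\xi=\sum_i\operatorname{curl}\Big(\tfrac12\vartheta_i\big(\ell_i\times(y-y_i)-|y-y_i|^2\omega_i\big)\Big)$$

is divergence free, equals $\xi_i$ near $\overline{S_i}$, and vanishes near $\partial\Omega$.

For small $g\in\mathcal R$, let $\Phi_g$ be the time-one flow of $\Lambda g$. It is smooth in $(g,y)$ and preserves volume. It is the identity near $\partial\Omega$ and a rigid motion near each $\overline{S_i}$.

Along a curve $g(t)$, the body-frame velocity $\xi$ is linear in $g'$, smooth in $g$, and equal to $g'$ when $g=0$. Thus

$$g'=\mathcal K(g)\xi,\qquad g(0)=0,$$

with $\mathcal K$ smooth and $\mathcal K(0)=\mathrm{Id}$. If $\xi$ is small in $L^1(0,\infty)$, this equation has a small global solution. For two such velocities, Gronwall's lemma gives

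$$|g^1(t)-g^2(t)|\lesssim\int_0^t|\xi^1-\xi^2| .\tag{2.3}$$

With $J=\nabla\Phi_{g(t)}$, define $v$ and $\hat\pi$ on all of $F$ by

$$u\circ\Phi_{g(t)}=Jv,\qquad \pi\circ\Phi_{g(t)}=\hat\pi .$$

This agrees with the earlier notation near $\partial F$, and $\operatorname{div}v=(\operatorname{div}u)\circ\Phi_g$. We call $z$ a *solution* if the motion it determines satisfies (2.1) almost everywhere, for some $\hat\pi\in L^q_{\rm loc}((0,\infty);W^{1,q}(F))$.

### 2.3 The theorems

Put $t_k=2^k$ for $k\le0$ and $t_k=k+1$ for $k\ge0$, and set

$$I_k=(t_{k-1},t_{k+1}),\qquad \tau(t)=\min(t,1),\qquad \tau_k=\tau(t_k)\simeq|I_k| .$$

Let $E_r(I)=W^{1,r}(I;X_r)\cap L^r(I;Y_r)$ and $E=E_q$. Fix $0<\eta<\lambda_1$. The solution spaces $\mathbb E_\pm$ are defined by the norms

$$\|z\|_{\mathbb E_-}=\sup_{k\in\mathbb Z}\tau_k^{\gamma_-}e^{\eta t_k}\|z\|_{E(I_k)},\qquad
\|z\|_{\mathbb E_+}=\sum_{k\in\mathbb Z}\tau_k^{\gamma_+}e^{\eta t_k}\|z\|_{E(I_k)},$$

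where $\gamma_-=\frac32-\frac5{2q}$ and $\gamma_+=\frac12-\frac5{2q}$. The data spaces are

$$Z_-=B^{-1+3/q}_{q,\infty}(F)^3\times\mathcal R,\qquad Z_+=B^{1+3/q}_{q,1}(F)^3\times\mathcal R .$$

Since $1-3/q<1/q'$, the space $B^{-1+3/q}_{q,\infty}(F)$ is the dual of $B^{1-3/q}_{q',1}(F)=(L^{q'},W^{1,q'})_{1-3/q,1}$ (see [23]). Hence $\|z\|_{Z_-}$ is equivalent to the best constant $C$ in

$$|\langle z,\zeta\rangle|\le C[\zeta],\qquad [\zeta]:=\|\zeta\|_{q'}^{3/q}\|\zeta\|_{1,q'}^{1-3/q}.\tag{2.4}$$

In particular, the definition of "solenoidal" makes sense in $Z_-$.

**Theorem 1.** *Consider the Newtonian case, with (A1) and (A4). There are $\varepsilon,\delta,C>0$ such that the following holds for every solenoidal $z_0\in Z_-$ with $\|z_0\|_{Z_-}\le\varepsilon$.*

*(a) There is exactly one solution with $\|z\|_{\mathbb E_-}\le\delta$ and $z(t)\to z_0$ in the weak-star topology of $Z_-$ as $t\to0$. It satisfies*

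$$\|z\|_{\mathbb E_-}+\sup_{t>0}e^{\eta t}\big(\|z(t)\|_{Z_-}+\tau(t)^{1/2}\|z(t)\|_\infty\big)\le C\|z_0\|_{Z_-}.$$

*(b) Let $1<p<\infty$ and $q'\le r\le q$, and allow $\varepsilon,C$ to depend on $p,r$. Suppose also that $z_0$ lies in*

$$Z_{p,r}=(X_r,\,Y_r\cap\ker\mathcal B)_{1-1/p,p},$$

*the space of compatible data of class $B^{2-2/p}_{r,p}$. Then, with no restriction on $\|z_0\|_{Z_{p,r}}$,*

$$\|e^{\eta t}z\|_{W^{1,p}(0,\infty;X_r)\cap L^p(0,\infty;Y_r)}+\|e^{\eta t}\nabla\hat\pi\|_{L^p(0,\infty;L^r)}\le C\|z_0\|_{Z_{p,r}}.$$

**Theorem 2.** *Assume (A1)–(A4) with $q>5$. There are $\varepsilon,\delta,C>0$ with the following property. Let $z_0=(v_0,\xi_0)\in Z_+$ be solenoidal, with*

$$v_0=\xi_0\ \text{ on }\Gamma_0,\qquad \mathcal Bz_0=b(\cdot,W(z_0))\ \text{ on }\Gamma,\qquad \|z_0\|_{Z_+}\le\varepsilon .$$

*Then there is exactly one solution with $\|z\|_{\mathbb E_+}\le\delta$ and $z(0)=z_0$. It belongs to $C([0,\infty);Z_+)$, and*

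$$\|z\|_{\mathbb E_+}+\sup_{t\ge0}e^{\eta t}\|z(t)\|_{Z_+}\le C\|z_0\|_{Z_+}.$$

In both theorems $|\xi(t)|\lesssim\varepsilon e^{-\eta t}$. So the bodies stay uniformly away from each other and from the wall, and their positions converge at the rate $e^{-\eta t}$.

**The improvements are strict.** For Lipschitz $\alpha$ and $(p,r)$ as in (1.1), choose $q>\max(3,r,r')$. Then $Z_{p,r}\subset Z_-$, so Theorem 1(b) recovers the global results of [1, 18]. Now take $0\ne\varphi\in C_c^\infty(F)$, $\xi_0=0$, and

$$v_0=c\,m^{-3/q}\operatorname{curl}\big(\varphi(y)\sin(m\,y\cdot e_1)\,e_3\big),\qquad m\ge1 .$$

Then $|\int v_0\cdot\phi|\lesssim c\,m^{-3/q}\min(m\|\phi\|_{q'},\|\phi\|_{1,q'})$. By (2.4), $\|z_0\|_{Z_-}\lesssim c$ uniformly in $m$, whereas $\|v_0\|_{L^1}\to\infty$ as $m\to\infty$.

For Theorem 2, take $y_*\in F$ and a nonzero divergence-free $w\in C_c^\infty(\{1<|y|<2\})$. For large $j_0$, the field

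$$v_0=\sum_{j\ge j_0}j^{-2}2^{-j}w(2^j(y-y_*))$$

is compatible with $\xi_0=0$ and has norm $O(1/j_0)$ in $B^{1+3/q}_{q,1}$. Its gradient is not Hölder continuous, so it lies in no space $W^{2-2/p,p}$ with $p>5$.

## 3. The linear problem

### 3.1 Results used

For an interval $I$, let $\mathcal T_r(I)$ be the space with norm

$$\|h\|_{\mathcal T_r(I)}=\|h\|_{L^r(I;W^{1-1/r,r}(\Gamma))}+\Big(\iint_{I\times I}\frac{\|h(t)-h(s)\|_{L^r(\Gamma)}^r}{|t-s|^{1+\sigma_rr}}\,ds\,dt\Big)^{1/r},\qquad\sigma_r=\frac12-\frac1{2r}.$$

Write $\mathcal T=\mathcal T_q$ and $\sigma=\sigma_q$.

**(F1) Stokes problem** ([3, Theorem 4.1], [20, Theorem 7.3.1]). Let $1<r<\infty$ with $r\ne\frac32,3$. Let $f\in L^r((0,1)\times F)$, and let $h\in\mathcal T_r(0,1)$ be tangential, with $h(0)=0$ if $r>3$. Then

$$\partial_tw-\nu\Delta w+\nabla\psi=f,\quad\operatorname{div}w=0,\quad w(0)=0,$$
$$w|_{\Gamma_0}=0,\quad w\cdot n|_\Gamma=0,\quad2\nu(Dw\,n)_{\tan}|_\Gamma=h$$

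has a unique solution $w\in W^{1,r}(L^r)\cap L^r(W^{2,r})$, $\nabla\psi\in L^r(L^r)$, which depends boundedly on the data.

**(F2) Parabolic traces** ([20, Chapters 3 and 6]). If $v\in W^{1,r}(\mathbb R;L^r(F))\cap L^r(\mathbb R;W^{2,r}(F))$, then, with the corresponding bounds,

$$v\in C_b(\mathbb R;B^{2-2/r}_{r,r}),\qquad v|_\Gamma\in W^{1-1/(2r),r}(\mathbb R;L^r(\Gamma)),\qquad(v,\nabla v)|_\Gamma\in\mathcal T_r(\mathbb R).$$

**(F3) Abstract maximal regularity** ([6]). Suppose a closed, densely defined operator $A$ on $X$ has maximal $L^r$-regularity on a bounded interval, for some $1<r<\infty$. Then $-A$ generates an analytic semigroup. If this semigroup decays exponentially, then $A$ has maximal $L^p$-regularity on $(0,\infty)$ for every $1<p<\infty$, with initial data in $(X,D(A))_{1-1/p,p}$.

We also use the Helmholtz decomposition and the $W^{2,r}$ estimates for the Neumann and stationary Stokes–Dirichlet problems [9]. For Besov spaces [23] we use interpolation, the embeddings $B^{3/q}_{q,1}\subset C(\overline F)$ and $B^1_{q,1}\subset W^{1,q}$, and the trace map $B^{1/q}_{q,1}(F)\to L^q(\partial F)$.

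### 3.2 The fluid–structure operator

This subsection adapts the added-mass arguments of [1, 10, 18]. For a matrix field $M\in W^{1,r}(F)$, define $\operatorname{Div}M\in H_r$ by

$$\langle\operatorname{Div}M,(\phi,\kappa)\rangle=\int_F\operatorname{div}M\cdot\phi-\int_{\partial F}Mn\cdot\kappa .$$

If $\phi\in W^{1,r'}$, then

$$\langle\operatorname{Div}M,(\phi,\kappa)\rangle=-\int_FM:\nabla\phi+\int_{\partial F}Mn\cdot(\phi-\kappa).\tag{3.1}$$

Let $\psi_\xi$ be harmonic in $F$ with $\partial_n\psi_\xi=\xi\cdot n$. It belongs to $W^{2,r}$ for every finite $r$. Put $K=\{(\nabla\psi_\xi,\xi):\xi\in\mathcal R\}$. Then $X_r=(L^r_\sigma(F)\times\{0\})\oplus K$, and the summands are orthogonal.

Let $P_\sigma$ be the Helmholtz projection and $P_K$ the orthogonal projection onto the finite-dimensional space $K$. Then $\mathcal Pz=(P_\sigma v,0)+P_Kz$ is a symmetric projection of $H_r$ onto $X_r$, so $X_r'=X_{r'}$. It is also bounded in $\|\cdot\|_{1,r}$. Moreover,

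$$\ker\mathcal P=\{\operatorname{Div}(\psi\,\mathrm{Id}):\psi\in W^{1,r}(F)\}.\tag{3.2}$$

Indeed, the right side annihilates $X_{r'}$. Conversely, if $\mathcal Pz=0$, then $v=\nabla\psi$. The element $z-\operatorname{Div}(\psi\,\mathrm{Id})$ has zero fluid component and is orthogonal to $K$, so it vanishes.

Set $Lz=-\mathcal P\operatorname{Div}(2\nu Dv)$. Let $A=A_r$ be the restriction of $L$ to $Y_r\cap\ker\mathcal B$. The linear problem is

$$z'+Lz=\mathcal Pf,\qquad\mathcal Bz=h.\tag{3.3}$$

Fix $\eta_1\in(\eta,\lambda_1)$.

**Proposition 3.** *(a) There is $T_0>0$ such that the following holds for $r\in\{q,q'\}$. Let $f\in L^r(0,T_0;H_r)$, and let $h\in\mathcal T_r(-\infty,T_0)$ be tangential and vanish for $t<0$. Then (3.3) has a unique solution $z\in E_r(0,T_0)$ with $z(0)=0$, and it depends boundedly on $(f,h)$.*

*(b) For $q'\le r\le q$, the operator $A_r-\eta$ has maximal $L^p$-regularity on $(0,\infty)$ for all $1<p<\infty$. Also $A_r^*=A_{r'}$, and*

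$$\|e^{-tA}z\|_{j,r}\lesssim\tau(t)^{-j/2}e^{-\eta_1t}\|z\|_r\qquad(j=0,1,2).\tag{3.4}$$

*If $G\in W^{1,q}(F)$ and $Gn=0$ on $\partial F$, then*

$$\|e^{-tA}\mathcal P\operatorname{Div}G\|_{2,q}\lesssim\tau(t)^{-3/2}e^{-\eta_1t}\|G\|_q.\tag{3.5}$$

*Proof.* (a) Let $T\le1$, and let $\tilde z\in E_r(0,T)$ with $\tilde z(0)=0$. Define $\xi(t)$ as the rigid component of

$$\int_0^tP_K\big(f+\operatorname{Div}(2\nu D\tilde v)\big)\,ds .$$

Let $f_F$ be the fluid component of $f$. Solve (F1) with force $f_F-\Lambda\xi'+\nu\Delta\Lambda\xi$ and boundary datum $h-\alpha(\tilde v-\tilde\xi)$. Call the solution $w$, and put $z=(w+\Lambda\xi,\xi)$. To obtain constants independent of $T$, we extend the force by zero and the boundary datum by even reflection at $T$. Note that $q'<\frac32$ and $q>3$, so (F1) applies.

We have $D\Lambda\xi=0$ near $\partial F$, and $P_Kz=(\nabla\psi_\xi,\xi)$. Comparing the $P_\sigma$ and $P_K$ components shows that the fixed points of the affine map $\tilde z\mapsto z$ are exactly the required solutions. The linear part of this map is bounded by a constant times

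$$\|\nabla\tilde v\|_{L^r((0,T)\times F)}+\|\nabla\tilde v\|_{L^r((0,T)\times\partial F)}+\|\alpha(\tilde v-\tilde\xi)\|_{\mathcal T_r(-\infty,T)}.$$

The function $\alpha$ extends to $W^{1,q}(F)$, so it is bounded and is a multiplier on $W^{1,r}(F)$. Reflect $\tilde z$ at $T$ and extend it by zero. By (F2) and interpolation, for every $\epsilon>0$ the displayed expression is at most

$$\epsilon\|\tilde z\|_{E_r(0,T)}+C_\epsilon\|\tilde z\|_{L^r(0,T;H_r)}\le(\epsilon+C_\epsilon T)\|\tilde z\|_{E_r(0,T)}.$$

So the map is a contraction for small $T$.

(b) By the Riesz–Thorin theorem, (a) with $h=0$ holds for all $r\in[q',q]$. Applying it to $t\mapsto tz$ with $z\in D(A_r)$ gives $\|z\|_{2,r}\lesssim\|Az\|_r+\|z\|_r$. Hence $A_r$ is closed. Its domain contains all $(w+\Lambda\xi,\xi)$ with $w\in C^\infty_{c,\sigma}(F)$, so it is dense. By (F3), $-A_r$ generates an analytic semigroup. Its resolvent is compact.

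For $z\in D(A_r)$ and $\zeta=(\phi,\kappa)\in X_{r'}$ with $\phi\in W^{1,r'}$ and $\phi=\kappa$ on $\Gamma_0$, formula (3.1) gives

$$\langle Az,\zeta\rangle=2\nu\int_FDv:D\phi+\int_\Gamma\alpha(v-\xi)\cdot(\phi-\kappa).$$

Thus $A_{r'}\subset A_r^*$, and $A_2$ is contained in the self-adjoint operator of the form (2.2). Both inclusions are equalities, because the operators have common resolvent points.

The spectra consist of eigenvalues, so

$$\operatorname{spec}A_q\subset\operatorname{spec}A_r\subset\operatorname{spec}A_{q'}=\operatorname{spec}A_q .$$

Therefore all of them equal $\operatorname{spec}A_2\subset[\lambda_1,\infty)$. Analyticity gives (3.4), and (F3) gives maximal regularity.

Finally, (3.1) and (3.4) with $r=q'$, $j=1$ give by duality

$$\|e^{-tA}\mathcal P\operatorname{Div}G\|_q\lesssim\tau(t)^{-1/2}e^{-\eta_1t}\|G\|_q .$$

The semigroup law then gives (3.5). ∎

## 4. Estimates on the intervals $I_k$

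Write $\|\cdot\|_{(s)}$ for the norm of $B^s_{q,1}\times\mathcal R$ if $s>0$, and put $\|\cdot\|_{(0)}=\|\cdot\|_q$. Set $\beta=\frac3{2q}<\frac12$.

**Lemma 4.** *Uniformly over intervals $I$ with $|I|\le2$,*

$$\|W(z)\|_{\mathcal T(I)}+\|\mathcal Bz\|_{\mathcal T(I)}\lesssim\|z\|_{E(I)}.\tag{4.1}$$

*For $z\in\mathbb E_-$, with $\tau=\tau(t)$,*

$$\tau^{\frac12-\beta}\|z(t)\|_q+\tau^{\frac12}\|z(t)\|_\infty+\tau^{1-\beta}\|z(t)\|_{1,q}+\tau^{1-\frac1q}\|z(t)\|_{(1+1/q)}\lesssim e^{-\eta t}\|z\|_{\mathbb E_-}.\tag{4.2}$$

*If $q>5$, then $\mathbb E_+\subset C([0,\infty);Z_+)$ and*

$$\|z(t)\|_{1,\infty}\lesssim\|z(t)\|_{Z_+}\lesssim e^{-\eta t}\|z\|_{\mathbb E_+}.\tag{4.3}$$

*Proof.* Let $\bar z$ be the time average of $z$ over $I$. Then

$$\|\bar z\|_{2,q}\le|I|^{-1/q}\|z\|_{E(I)},\qquad\sup_I\|z-\bar z\|_q\le|I|^{1-1/q}\|z\|_{E(I)}.$$

Reflect $z-\bar z$ at both ends of $I$ and cut off on the scale $|I|$. By these two inequalities, the extension has $E(\mathbb R)$-norm $\lesssim\|z\|_{E(I)}$. Applying (F2) to it, and the spatial trace theorem to $\bar z$, gives (4.1).

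Interpolating between $L^q$ and $B^{2-2/q}_{q,q}$ also gives

$$\sup_I\|z-\bar z\|_{(s)}\lesssim|I|^{1-1/q-s/2}\|z\|_{E(I)}\qquad(0\le s<2-2/q).$$

For $k\ge0$, it follows that $\sup_{I_k}\|z\|_{(s)}\lesssim\|z\|_{E(I_k)}$. For $k<0$, we add the oscillations over the overlapping intervals and obtain

$$\sup_{I_k}\|z\|_{(s)}\lesssim\sum_{j=k}^0\tau_j^{1-1/q-s/2}\|z\|_{E(I_j)}.$$

For $z\in\mathbb E_-$, the sum is $\lesssim\tau_k^{\beta-1/2-s/2}\|z\|_{\mathbb E_-}$. Taking $s=0,\ 3/q,\ 1,\ 1+1/q$ proves (4.2).

If $q>5$, we may take $s=1+3/q$, and then $1-1/q-s/2=\gamma_+$. For $z\in\mathbb E_+$ the oscillations are summable. This proves (4.3) and the existence of $z(0+)$ in $Z_+$. ∎

In particular, $\|\xi\|_{L^1(0,\infty)}\lesssim\|z\|_{\mathbb E_\pm}$. So the coordinates of §2.2 are defined for all time when $z$ is small.

Let $\chi_k$ be the piecewise linear function with $\chi_k(t_j)=\delta_{jk}$. It vanishes outside $I_k$, and $|\chi_k'|\lesssim\tau_k^{-1}$. Also $\sum_k\chi_k=1$ on $(0,\infty)$.

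Each step $k\to k+1$ either doubles $\tau_k$ or increases $t_k$ by one. Hence for every $\theta>0$ there is $\rho<1$ such that

$$(\tau_j/\tau_k)^\theta e^{-(\eta_1-\eta)(t_k-t_j)}\lesssim\rho^{k-j}\qquad(k\ge j-1).\tag{4.4}$$

**Lemma 5.** *Let $f$ and the tangential field $h$ vanish outside $I_j$, and suppose $d=\|f\|_{L^q(\mathbb R;H_q)}+\|h\|_{\mathcal T(\mathbb R)}<\infty$. Then (3.3) has a solution $z_j$ that vanishes for $t\le t_{j-1}$ and satisfies*

$$\|z_j\|_{E(I_k)}\lesssim(\tau_j/\tau_k)^{1-1/q}e^{-\eta_1(t_k-t_j)}d\qquad(k\ge j-1).$$

*Proof.* Use a fixed smooth partition of unity to split the data into boundedly many pieces, each supported in an interval of length $T_0/2$. Solve for each piece by Proposition 3(a), and continue the solution by the semigroup. This gives $\|z_j\|_{E(t_{j-1},t_{j+3})}\lesssim d$, which is the claim for $k\le j+2$. By Hölder's inequality it also gives $\|z_j(t_{j+1})\|_q\lesssim\tau_j^{1-1/q}d$.

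If $k\ge j+3$ and $t\in I_k$, then $z_j(t)=e^{-(t-t_{j+1})A}z_j(t_{j+1})$ and $t-t_{j+1}\ge\tau_k/4$. Apply (3.4) with two derivatives and integrate over $I_k$. ∎

## 5. The equations on the fixed domain

Put $V=J^{-1}\partial_t\Phi_{g(t)}$ and

$$D_gv=\operatorname{sym}\big(\nabla(Jv)J^{-1}\big),\qquad(\operatorname{div}_gM)_i=\sum_{j,k}\partial_kM_{ij}(J^{-1})_{kj}.$$

By the chain rule, $(\partial_tu+(u\cdot\nabla)u)\circ\Phi_g=(\partial_t+(v-V)\cdot\nabla)(Jv)$. After multiplication by $J^T$, the momentum equation becomes

$$J^TJ\big(\partial_tv+((v-V)\cdot\nabla)v\big)+J^T\big(\partial_tJ+((v-V)\cdot\nabla)J\big)v+\nabla\hat\pi=J^T\operatorname{div}_g\mathbb S(D_gv).$$

Both $V$ and $\partial_tJ$ are linear in $\xi$, with coefficients smooth in $(g,y)$. At $g=0$ we have $J=\mathrm{Id}$ and $V=\Lambda\xi$. By (3.2), for small $z\in\mathbb E_\pm$ the system (2.1) is therefore equivalent to

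$$z'+Lz=\mathcal P\big(\operatorname{Div}G(z)+R(z)+R_1(z)\big),\qquad\mathcal Bz=b(\cdot,W(z)).\tag{5.1}$$

The three terms on the right are as follows.

**Convection.** We set $G(z)_{ij}=-v_i(v-\Lambda\xi)_j$. Because the relative velocity is tangential, $G(z)n=0$ on $\partial F$. Thus $\operatorname{Div}G(z)=(-((v-\Lambda\xi)\cdot\nabla)v,\,0)$.

**Geometric and inertial terms.** The rigid component of $R(z)$ is a quadratic form in $\xi$. Its fluid component has the form

$$a_1(g,y)[\partial_tv,v,\nabla v,\nabla^2v]+a_2(g,y)[z,\nabla v]+a_3(g,y)[z,z].\tag{5.2}$$

Here $z$ stands for the value $(v(y),\xi)$. The map $a_1$ is linear in the tuple in brackets, and $a_2,a_3$ are bilinear. All coefficients are smooth, and $a_1(0,\cdot)=a_2(0,\cdot)=0$.

**Non-Newtonian stress.** Let $\mathbb S_1(D)=\mathbb S(D)-2\nu D$. The fluid component of $R_1(z)$ is $J^T\operatorname{div}_g\mathbb S_1(D_gv)$. Its rigid component is that of $\operatorname{Div}\mathbb S_1(Dv)$.

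## 6. Proof of Theorem 1

Here $R_1=0$ and $b=0$. For pairs $(R,G)$ with $Gn=0$, define

$$\|(R,G)\|_{\mathbb F}=\sup_k\tau_k^{1-\frac1q-\beta}e^{\eta t_k}\Big(\|R\|_{L^q(I_k;H_q)}+\|G\|_{L^q(I_k\times F)}+\tau_k^{1/2}\|\nabla G\|_{L^q(I_k\times F)}\Big).$$

### 6.1 The linear problem with rough data

**Lemma 6.** *Let $z_0\in Z_-$ be solenoidal, and let $M=\|z_0\|_{Z_-}+\|(R,G)\|_{\mathbb F}<\infty$. There is exactly one $z\in\mathbb E_-$ that solves (3.3) with $f=R+\operatorname{Div}G$ and $h=0$, and tends weak-star to $z_0$ as $t\to0$. It satisfies*

$$\|z\|_{\mathbb E_-}+\sup_{t>0}\|z(t)\|_{Z_-}\lesssim M .$$

*Proof.* **Step 1: construction.** Define $e^{-tA}z_0\in X_q$ by $\langle e^{-tA}z_0,\zeta\rangle=\langle z_0,e^{-tA}\zeta\rangle$ for $\zeta\in X_{q'}$. By (2.4) and (3.4), its norm is $\lesssim M\tau(t)^{\beta-1/2}e^{-\eta_1t}$. The semigroup law gives

$$\|e^{-tA}z_0\|_{2,q}\lesssim M\tau(t)^{\beta-3/2}e^{-\eta_1t}.$$

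Since $\gamma_-=\frac32-\frac1q-\beta$, we get $\|e^{-tA}z_0\|_{\mathbb E_-}\lesssim M$.

Let $z_j$ be the solution from Lemma 5 with data $(\chi_jf,0)$. We have

$$\|f\|_{L^q(I_j;H_q)}\lesssim M\tau_j^{-\gamma_-}e^{-\eta t_j},\qquad\int_{I_j}(\|R\|_q+\|G\|_q)\,dt\lesssim M\tau_j^\beta e^{-\eta t_j}.\tag{6.1}$$

For $j-1\le k\le j+2$, use the first bound and Lemma 5. For $k\ge j+3$, use the second bound, Duhamel's formula, (3.4) and (3.5), which give

$$\sup_{I_k}\|z_j\|_{2,q}\lesssim\tau_k^{-3/2}e^{-\eta_1(t_k-t_j)}M\tau_j^\beta e^{-\eta t_j}.$$

In both cases,

$$\tau_k^{\gamma_-}e^{\eta t_k}\|z_j\|_{E(I_k)}\lesssim M(\tau_j/\tau_k)^\beta e^{-(\eta_1-\eta)(t_k-t_j)}.$$

By (4.4), the series $\sum_jz_j$ converges in each $E(I_k)$. Thus

$$z(t)=e^{-tA}z_0+\sum_jz_j(t)=e^{-tA}z_0+\int_0^te^{-(t-s)A}\mathcal Pf(s)\,ds\tag{6.2}$$

solves (3.3), and $\|z\|_{\mathbb E_-}\lesssim M$.

**Step 2: the bound in $Z_-$.** By (3.2), both $z(t)$ and $z_0$ annihilate $\zeta-\mathcal P\zeta$ whenever $\|\zeta\|_{1,q'}<\infty$. Also $[\mathcal P\zeta]\lesssim[\zeta]$. So it suffices to use test pairs $\zeta\in X_{q'}$ with $\|\zeta\|_{1,q'}<\infty$.

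For such $\zeta$ and for $\tilde z\in Y_q$, formula (3.1) and the multiplicative trace inequality give

$$|\langle L\tilde z,\zeta\rangle|\lesssim\|\tilde z\|_{1,q}\|\zeta\|_{1,q'}+\|\tilde z\|_{(1+1/q)}\|\zeta\|_{q'}^{1/q}\|\zeta\|_{1,q'}^{1-1/q}.\tag{6.3}$$

Normalize so that $\|\zeta\|_{q'}=1$, and write $\|\zeta\|_{1,q'}=1/\lambda$ with $\lambda\le1$. Then $[\zeta]=\lambda^{3/q-1}$. For $t\ge\lambda^2$, (4.2) gives

$$|\langle z(t),\zeta\rangle|\lesssim M\lambda^{2\beta-1}=M[\zeta].$$

For smaller times, the equation together with (6.3), (4.2) and (6.1) gives

$$\int_0^{\lambda^2}|\langle z',\zeta\rangle|\,dt\lesssim M\big(\lambda^{2\beta}\lambda^{-1}+\lambda^{2/q}\lambda^{1/q-1}\big)\lesssim M[\zeta].$$

Hence $\sup_t\|z(t)\|_{Z_-}\lesssim M$, and $z(t)$ has a weak-star limit $z(0+)$ as $t\to0$.

**Step 3: the initial value.** For $\zeta\in D(A_{q'})$, we have $e^{-tA}\zeta\to\zeta$ in $\|\cdot\|_{2,q'}$. By (3.1) and (6.1), the integral in (6.2) paired with $\zeta$ is $O(t^\beta)$. So $z(0+)-z_0$ annihilates $D(A_{q'})$.

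Now let $\zeta$ be any test pair from Step 2, and put $\zeta_t=e^{-tA}\zeta\in D(A_{q'})$ for $0<t\le1$. By duality, (6.3) and (3.4),

$$\|A\zeta_t\|_{q'}\le C_\zeta t^{-\frac12-\frac1{2q}},\qquad\text{and hence}\qquad\|A\zeta_t\|_{1,q'}\le C_\zeta t^{-1-\frac1{2q}}.$$

Integrating these bounds over $(0,t)$ and $(t,1)$, respectively, gives

$$\|\zeta_t-\zeta\|_{q'}\le C_\zeta t^{\frac12-\frac1{2q}},\qquad\|\zeta_t-\zeta\|_{1,q'}\le C_\zeta t^{-\frac1{2q}}.$$

Thus $[\zeta_t-\zeta]\le C_\zeta t^{1/q}\to0$, and so $z(0+)=z_0$.

**Step 4: uniqueness.** Let $d$ be the difference of two solutions. For fixed $t>0$ and $\zeta\in X_{q'}$, as $s\to0$,

$$\langle d(t),\zeta\rangle=\langle d(s),e^{-(t-s)A}\zeta\rangle=\langle d(s),e^{-tA}\zeta\rangle+O(s\|d(s)\|_q).$$

Both terms tend to zero, the second by (4.2). ∎

### 6.2 Proof of Theorem 1(a)

Let $m=\|z\|_{\mathbb E_-}$ be small. By (2.3) and (4.2), $|g(t)|\lesssim m\,\tau(t)^{1/2+\beta}$. By (5.2), the norms in $\|(R,G)(z)\|_{\mathbb F}$ are controlled by the following expressions.

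| Term | Bound at time $t$ | $L^q(I_k)$-norm, divided by $m^2e^{-\eta t_k}\tau_k^{1/q}$ |
|---|---|---|
| $a_1$ | $\lvert g\rvert(\lVert z'\rVert_q+\lVert z\rVert_{2,q})$ | $\lesssim\tau_k^{2\beta-1}$ |
| $a_2$ | $\lvert g\rvert\,\lVert z\rVert_\infty\lVert z\rVert_{1,q}$ | $\lesssim\tau_k^{2\beta-1}$ |
| $a_3$, rigid part of $R$, and $G$ | $\lVert z\rVert_\infty\lVert z\rVert_q$ | $\lesssim\tau_k^{\beta-1}$ |
| $\nabla G$ | $\lVert z\rVert_\infty\lVert z\rVert_{1,q}$ | $\lesssim\tau_k^{\beta-3/2}$ |

The last column follows from (4.2) and the definition of $\mathbb E_-$. Hence $\|(R,G)(z)\|_{\mathbb F}\lesssim m^2$.

For differences, change one factor at a time and use

$$|a_i(g^1,y)-a_i(g^2,y)|\lesssim|g^1-g^2|\lesssim\tau(t)^{1/2+\beta}\|z^1-z^2\|_{\mathbb E_-}.$$

The same table then gives

$$\|(R,G)(z^1)-(R,G)(z^2)\|_{\mathbb F}\lesssim(\|z^1\|_{\mathbb E_-}+\|z^2\|_{\mathbb E_-})\|z^1-z^2\|_{\mathbb E_-}.$$

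Let $\Psi(z)$ be the solution from Lemma 6 with data $z_0$ and $(R,G)(z)$. On the ball of radius $\delta$ in $\mathbb E_-$, the map $\Psi$ has Lipschitz constant $O(\delta)$, and $\|\Psi(0)\|_{\mathbb E_-}\lesssim\|z_0\|_{Z_-}$. Choose $\delta$ small, and then $\varepsilon$ small. Then $\Psi$ is a contraction of this ball, and its fixed point satisfies $\|z\|_{\mathbb E_-}\lesssim\|z_0\|_{Z_-}$.

By the uniqueness in Lemma 6, every solution in the ball with initial value $z_0$ is this fixed point. The remaining bounds follow from Lemma 6 and (4.2). ∎

### 6.3 Proof of Theorem 1(b)

We need a product estimate related to the refined Sobolev inequalities of [11]. We prove it by Hedberg's pointwise method [13].

**Lemma 7.** *For $1<r<\infty$,*

$$\big\||v|(|v|+|\nabla v|)\big\|_{L^r(F)}\lesssim\|v\|_{B^{-1+3/q}_{q,\infty}(F)}\|v\|_{W^{2,r}(F)}.$$

*Proof.* Let $\mu>0$ be the Besov norm of $v$. Extend $v$ boundedly to $W^{2,r}(\mathbb R^3)$, and let $\mathcal M$ be the Hardy–Littlewood maximal function of $|\nabla^2v|$. Put $P_x(y)=v(x)+\nabla v(x)(y-x)$. Taylor's formula and approximation give, for almost every $x$ and all $\lambda>0$,

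$$\lambda^{-3}\int_{B(x,\lambda)}|v-P_x|\lesssim\lambda^2\mathcal M(x).$$

There are $c,\lambda_0\in(0,1]$ such that $F\cap B(x,\lambda)$ contains a ball $B(x',c\lambda)$ whenever $x\in F$ and $\lambda\le\lambda_0$. Fix test fields in $C_c^\infty(B(0,1))$ that are dual to a basis of the affine vector fields. Rescale them to $B(x',c\lambda)$ with amplitude $\lambda^{-3}$.

By (2.4), their pairings with $v$ are $O(\mu/\lambda)$. So their pairings with $P_x$ are $O(\mu/\lambda+\lambda^2\mathcal M(x))$. These pairings determine $P_x$, and we obtain

$$|v(x)|+\lambda|\nabla v(x)|\lesssim\mu/\lambda+\lambda^2\mathcal M(x)\qquad(0<\lambda\le\lambda_0).$$

If $\mathcal M(x)\le\mu\lambda_0^{-3}$, take $\lambda=\lambda_0$ to get $|v(x)|\lesssim\mu$. Otherwise take $\lambda^3=\mu/\mathcal M(x)$. In both cases,

$$|v|(|v|+|\nabla v|)\lesssim\mu\,(|v|+|\nabla v|+\mathcal M)\quad\text{at }x .$$

The maximal theorem completes the proof. ∎

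Consider the iterates $z^0=0$ and $z^{j+1}=\Psi(z^j)$. By §6.2, Lemma 6 and (2.3),

$$\sup_{j,t}\big(\|z^j(t)\|_{Z_-}+|g^j(t)|\big)\lesssim\varepsilon .$$

Hence (5.2) and Lemma 7 give, for almost every $t$,

$$\|R(z^j)+\operatorname{Div}G(z^j)\|_r\lesssim\varepsilon\big(\|\partial_tz^j\|_r+\|z^j\|_{2,r}\big).\tag{6.4}$$

The semigroups on $X_q\subset X_r\subset X_{q'}$ are consistent. Since $A_r^*=A_{r'}$, the definition of $e^{-tA}z_0$ by duality agrees with $e^{-tA_r}z_0$. So (6.2) is also Duhamel's formula in $X_r$.

Let $\mathsf n_j$ be the norm of $e^{\eta t}z^j$ in $W^{1,p}(0,\infty;X_r)\cap L^p(0,\infty;Y_r)$. By induction, Proposition 3(b) and (6.4) give

$$\mathsf n_{j+1}\le C\|z_0\|_{Z_{p,r}}+C\varepsilon\,\mathsf n_j .$$

If $C\varepsilon\le\frac12$, then $\mathsf n_j\le2C\|z_0\|_{Z_{p,r}}$ for all $j$. Since $z^j\to z$ in $\mathbb E_-$, weak compactness gives the same bound for $z$. The pressure estimate follows from the momentum equation and from (6.4) applied to $z$. ∎

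## 7. Proof of Theorem 2

Let $q>5$, and let $Z_+^0$ be the space of solenoidal $z_0\in Z_+$ with $v_0=\xi_0$ on $\Gamma_0$.

### 7.1 Extending the initial value

**Lemma 8.** *For each $z_0\in Z^0_+$ there is $z_*\in\mathbb E_+$ with $z_*(0)=z_0$ and $\|z_*\|_{\mathbb E_+}\lesssim\|z_0\|_{Z_+}$.*

*Proof.* Put $\theta=\frac12+\frac3{2q}$. We first show that $Z_+^0$ embeds in $(X_q,Y_q)_{\theta,1}$. Let $w_0=v_0-\Lambda\xi_0\in L^q_\sigma$, and let

$$U=\{w\in W^{2,q}(F):\ w\cdot n=0\text{ on }\partial F,\ w=0\text{ on }\Gamma_0\}.$$

Choose a matrix field $\Pi\in C^{1,1}(\overline F)$ equal to $\mathrm{Id}-n\otimes n$ on $\Gamma$ and to $0$ on $\Gamma_0$. Multiplication by $\Pi$ maps $W^{2,q}$ into $U$, so $\Pi w_0\in(L^q,U)_{\theta,1}$.

The field $w_0-\Pi w_0$ vanishes on $\partial F$. By interpolation with Dirichlet conditions [12],

$$(L^q,W^{2,q}\cap W_0^{1,q})_{\theta,1}=\{w\in B^{2\theta}_{q,1}:w|_{\partial F}=0\}\qquad(1/q<2\theta<2).$$

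Therefore $w_0\in(L^q,U)_{\theta,1}$.

Next we restore the divergence constraint. For $w\in U$, solve

$$-\Delta w_1+\nabla\psi=0,\qquad\operatorname{div}w_1=\operatorname{div}w,\qquad w_1|_{\partial F}=0 .$$

Then $\|w_1\|_{2,q}\lesssim\|w\|_{2,q}$. For $f\in L^{q'}$, let $(\phi,\psi^*)$ solve the divergence-free Stokes–Dirichlet problem with force $f$. Integration by parts gives $\int w_1\cdot f=\int w\cdot\nabla\psi^*$. Hence $\|w_1\|_q\lesssim\|w\|_q$.

So $w\mapsto w-w_1$ extends to a bounded map $L^q\to L^q_\sigma$. It is the identity on $C^\infty_{c,\sigma}$, hence on $L^q_\sigma$, and it maps $U$ boundedly into $U\cap L^q_\sigma$. Thus $w_0\in(L^q_\sigma,U\cap L^q_\sigma)_{\theta,1}$. Since $(\Lambda\xi_0,\xi_0)\in Y_q$, the embedding follows.

By the definition of real interpolation, there are $\zeta_k\in Y_q$ for $k\le0$ such that

$$\sum_{k\le0}\tau_k^{-\theta}K_k\lesssim\|z_0\|_{Z_+},\qquad K_k:=\|z_0-\zeta_k\|_q+\tau_k\|\zeta_k\|_{2,q}.$$

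Put $\zeta_k=0$ for $k>0$, and let $z_*=\sum_k\chi_k\zeta_k$. Then $z_*=0$ for $t\ge2$, and $z_*(t)\to z_0$ in $X_q$ as $t\to0$. Since $z_*'=\sum_k\chi_k'(\zeta_k-z_0)$,

$$\|z_*\|_{E(I_k)}\lesssim\tau_k^{1/q-1}(K_{k-1}+K_k+K_{k+1}).$$

Now sum over $k\le1$, using $\gamma_++\frac1q-1=-\theta$. ∎

### 7.2 The linear problem with boundary data

**Lemma 9.** *Let $z_0\in Z_+^0$, let $h$ be tangential, and suppose that*

$$M=\|z_0\|_{Z_+}+\sum_k\tau_k^{\gamma_+}e^{\eta t_k}\big(\|f\|_{L^q(I_k;H_q)}+\|h\|_{\mathcal T(I_k)}\big)<\infty .$$

*Suppose also that $h(t)\to\mathcal Bz_0$ in $L^q(\Gamma)$ as $t\to0$. Then (3.3) has exactly one solution $z\in\mathbb E_+$ with $z(0)=z_0$, and $\|z\|_{\mathbb E_+}\lesssim M$.*

*Proof.* Subtract the extension $z_*$ from Lemma 8. By (4.1) and (4.3), we may then assume $z_0=0$ and $h(0+)=0$.

We have $|\chi_k(t)-\chi_k(s)|\lesssim\min(1,|t-s|/\tau_k)$. The definition of the $\mathcal T$-norm therefore gives

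$$\|\chi_kh\|_{\mathcal T(\mathbb R)}\lesssim\|h\|_{\mathcal T(I_k)}+\tau_k^{-\sigma}\|h\|_{L^q(I_k\times\Gamma)}.$$

For $k\ge0$, the last term is bounded by the first.

For $k<0$ we use $h(0+)=0$. Since $\sigma>1/q$, Morrey's inequality bounds the oscillation of $h$ over $I_j$, in $L^q(\Gamma)$, by $C\tau_j^{\sigma-1/q}\|h\|_{\mathcal T(I_j)}$. Sum over $j\le k$ and use $\sigma-\frac1q-\gamma_+=\frac1q$. This gives

$$\tau_k^{\gamma_+-\sigma}\|h\|_{L^q(I_k\times\Gamma)}\lesssim\sum_{j\le k}2^{-(k-j)/q}\,\tau_j^{\gamma_+}\|h\|_{\mathcal T(I_j)}.$$

Consequently the numbers $d_j=\|\chi_jf\|_{L^q(\mathbb R;H_q)}+\|\chi_jh\|_{\mathcal T(\mathbb R)}$ satisfy

$$\sum_j\tau_j^{\gamma_+}e^{\eta t_j}d_j\lesssim M .$$

Let $z_j$ be the solution from Lemma 5 with data $(\chi_jf,\chi_jh)$. By (4.4) with exponent $1-\frac1q-\gamma_+>0$,

$$\|z_j\|_{\mathbb E_+}\lesssim\tau_j^{\gamma_+}e^{\eta t_j}d_j .$$

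So $z=\sum_jz_j$ converges absolutely in $\mathbb E_+$ and solves (3.3). By (4.3), $z(0)=0$.

The difference $d$ of two solutions satisfies $d(t)=e^{-(t-s)A}d(s)$, and $d(s)\to0$ in $X_q$ as $s\to0$. This proves uniqueness. ∎

### 7.3 The nonlinear terms

Put $f(z)=\operatorname{Div}G(z)+R(z)+R_1(z)$ and $h(z)=b(\cdot,W(z))$.

**Lemma 10.** *Let $\|z^1\|_{\mathbb E_+},\|z^2\|_{\mathbb E_+}\le\delta$ with $\delta$ small, and put $d=z^1-z^2$. For each $I=I_k$,*

$$\begin{aligned}&\|f(z^1)-f(z^2)\|_{L^q(I;H_q)}+\|h(z^1)-h(z^2)\|_{\mathcal T(I)}\\&\qquad\lesssim\delta^{1/q}\|d\|_{E(I)}+\|d\|_{\mathbb E_+}\big(\|z^1\|_{E(I)}+\|z^2\|_{E(I)}\big).\end{aligned}$$

*Proof.* By (4.3) and (2.3), uniformly in time,

$$\|z^i\|_{1,\infty}+|g^i|\lesssim\delta,\qquad\|d\|_{1,\infty}+|g^1-g^2|\lesssim\|d\|_{\mathbb E_+}.\tag{7.1}$$

*Interior terms.* For $R$ and $\operatorname{Div}G$, the estimate follows from (5.2) and (7.1) by changing one factor at a time.

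For $R_1$, put $D^i=D_{g^i}v^i$. Then

$$\|D^i\|_\infty\lesssim\delta,\qquad\|D^1-D^2\|_\infty\lesssim\|d\|_{\mathbb E_+},$$
$$\|D^i\|_{1,q}\lesssim\|z^i\|_{2,q},\qquad\|D^1-D^2\|_{1,q}\lesssim\|d\|_{2,q}+|g^1-g^2|\,\|z^2\|_{2,q}.$$

Since $\mathbb S_1'$ is Lipschitz and vanishes at $0$,

$$|\mathbb S_1(D^1)-\mathbb S_1(D^2)|\lesssim\delta|D^1-D^2|,$$
$$|\nabla(\mathbb S_1(D^1)-\mathbb S_1(D^2))|\lesssim\delta|\nabla(D^1-D^2)|+|D^1-D^2|\,|\nabla D^2| .$$

The coefficients of $J^T\operatorname{div}_g$ are Lipschitz in $g$. These bounds give the estimate for the fluid component of $R_1$. The same bounds with $g=0$, together with the trace theorem, give it for the rigid component.

*Boundary term.* Put $W^i=W(z^i)$. Then $h(z^1)-h(z^2)=\mathsf m\,(W^1-W^2)$, where

$$\mathsf m(t,y)=\int_0^1\partial_Wb\big(y,W^2+s(W^1-W^2)\big)\,ds .$$

By (A3) and (7.1), we have $|\mathsf m|\lesssim\delta$ and

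$$|\mathsf m(t,y)-\mathsf m(t',y')|\lesssim\min(\delta,|y-y'|)+\sum_{i=1}^2|W^i(t,y)-W^i(t',y')| .$$

Both seminorms in $\mathcal T(I)$ are integrals of first differences. The spatial kernel is $|y-y'|^{-1-q}$, and

$$\int_\Gamma\frac{\min(\delta,|y-y'|)^q}{|y-y'|^{1+q}}\,dy'\lesssim\delta .$$

The product rule for differences therefore yields

$$\|\mathsf m\,(W^1-W^2)\|_{\mathcal T(I)}\lesssim\delta^{1/q}\|W^1-W^2\|_{\mathcal T(I)}+\|W^1-W^2\|_\infty\sum_{i=1}^2\|W^i\|_{\mathcal T(I)}.$$

Now apply (4.1) and (7.1). ∎

### 7.4 The fixed point

Let

$$\Sigma=\{z\in\mathbb E_+:\ \|z\|_{\mathbb E_+}\le\delta,\ z(0)=z_0\}.$$

This set is closed by (4.3). By Lemma 8 it is nonempty if $\varepsilon$ is small compared with $\delta$.

For $z\in\Sigma$, Lemma 10 with $z^2=0$ shows that $(f(z),h(z))$ has the summability required in Lemma 9. By Lemma 4, $W(z(t))\to W(z_0)$ uniformly on $\Gamma$ as $t\to0$. The compatibility condition therefore gives

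$$h(z)(t)\to b(\cdot,W(z_0))=\mathcal Bz_0 .$$

Let $\Psi(z)$ be the solution from Lemma 9 with data $z_0$, $f(z)$, $h(z)$. Multiply the estimate of Lemma 10 by $\tau_k^{\gamma_+}e^{\eta t_k}$, sum over $k$, and apply Lemma 9. We obtain

$$\|\Psi(z)\|_{\mathbb E_+}\le C\|z_0\|_{Z_+}+C\delta^{1/q}\|z\|_{\mathbb E_+},$$
$$\|\Psi(z^1)-\Psi(z^2)\|_{\mathbb E_+}\le C\delta^{1/q}\|z^1-z^2\|_{\mathbb E_+}.$$

Choose $\delta$ so that $C\delta^{1/q}\le\frac12$, and then $\varepsilon$ so that also $C\varepsilon\le\delta/2$. Then $\Psi$ is a contraction of $\Sigma$. Its fixed point is the unique solution of (5.1) in $\Sigma$, and it satisfies $\|z\|_{\mathbb E_+}\le2C\|z_0\|_{Z_+}$. Continuity and exponential decay in $Z_+$ follow from Lemma 4. ∎
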